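\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\hat{\alpha}}

\title{A short proof of the formula for largest sparse subgraphs\\ of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fountoulakis, Kang and McDiarmid determined, to within a short explicit interval, the maximum order of an induced subgraph of $G_{n,p}$ with average degree at most $t$. We give a short elementary proof of their theorem. The second moment calculation has no division into cases: two bounds hold for every size of overlap, and their product does not depend on that size. The same argument widens the range of the theorem from $p>n^{-1/3+\eps}$ to $p\ge n^{-1/2+\eps}$. We also make a necessary correction to its hypothesis when $t\to0$.
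\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph and let $t\ge0$ be a real number. Write $e(S)$ for the number of edges of $G$ inside a vertex set $S$, and call $S$ {\em $t$-sparse} if $e(S)\le t|S|/2$. The {\em $t$-sparsity number} $\ha_t(G)$ is the maximum size of a $t$-sparse set, so $\ha_0(G)$ is the independence number. Our subject is $\ha_t(G_{n,p})$, where in $G_{n,p}$ the pairs from $[n]=\{1,\dots,n\}$ are edges independently with probability $p=p(n)$. An event holds {\em asymptotically almost surely (a.a.s.)} if its probability is $1-o(1)$ as $n\to\infty$.

The case $t=0$ with $p$ fixed goes back to Matula~\cite{Mat76}, Grimmett and McDiarmid~\cite{GrMc75}, and Bollob\'as and Erd\H{o}s~\cite{BoEr76}: the independence number a.a.s.\ takes one of two explicit values. Fountoulakis, Kang and McDiarmid~\cite{FKM14} found the corresponding formula for positive, and even growing, $t$. With $q=1-p$, $b=1/q$ and $0\ln0=0$, it is
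\begin{equation}\label{eq:formula}
\ha_{t,p}(n)=2\log_b n+(t-2)\log_b\log_b(np)-t\log_b t+t\log_b(2bpe)+2\log_b(e/2)+1.
\end{equation}
We prove their theorem in the following form, in which
\[
\gamma=\frac{(1+t)^2\ln\ln n}{\ln n}.
\]

\begin{theorem}\label{thm:main}
For every $0<\eps<1/2$ there is a constant $C>0$ with the following property. Suppose that $n^{-1/2+\eps}\le p\le1-\eps$, that $0\le t=t(n)=o(\ln n/\ln\ln n)$, and that $\delta=\delta(n)$ satisfies $p\delta\ge C\gamma$ for all large $n$. Then a.a.s.
\[
\lfloor\ha_{t,p}(n)-\delta\rfloor\le\ha_t(G_{n,p})\le\lfloor\ha_{t,p}(n)+\delta\rfloor.
\]
\end{theorem}

\noindent
In particular, if $\gamma=o(p)$ then we may take $\delta=o(1)$, and $\ha_t(G_{n,p})$ is concentrated on two explicit values.

Theorem~1 of~\cite{FKM14} assumes $p>n^{-1/3+\eps}$ and $t^2\ln\ln n/\ln n=o(p\delta)$. (We refer to the arXiv version throughout.) When $t$ is bounded away from $0$, the second condition says that $\gamma=o(p\delta)$, so Theorem~\ref{thm:main} contains that result. When $t\to0$, the condition as printed is too weak. The last step of the proof in~\cite{FKM14} also uses $\ln\ln n/\ln n=o(p\delta)$, and with this addition the hypothesis is again $\gamma=o(p\delta)$. We show in the appendix that the printed statement is false without some such addition, which is why $1+t$ replaces $t$ in $\gamma$.

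There are several related results for fixed $p$. Kamaldinov, Skorkin and Zhukovskii~\cite{KSZ21} proved two-point concentration for sparse induced subgraphs with a prescribed number of edges, and Balister, Bollob\'as, Sahasrabudhe and Veremyev~\cite{BBSV19} proved it for subgraphs whose density is at least a constant greater than $p$. A recent general theorem of Akhmejanova and Kozhevnikov~\cite{AkKo26} gives two-point concentration of $\ha_t(G_{n,p})$ for fixed $t$ and $p$, but locates the two points only to first order. For $t=0$ and small $p$, sharper information than Theorem~\ref{thm:main} is available: Bohman and Hofstad~\cite{BoHo22} proved two-point concentration for $p>n^{-2/3+\eps}$.

The main work in~\cite{FKM14} is a second moment calculation. The overlap between two sets is divided into three ranges, each with its own argument, and the last range is divided again by the number of edges in the overlap. This requires large deviation estimates and expansions of their rate function. The proofs in~\cite{AkKo26,BBSV19,KSZ21} also treat small and large overlaps separately. We need neither ranges nor a rate function. If $T_\ell$ is the normalised contribution of pairs of $k$-sets that share $\ell$ vertices, we bound both $T_\ell^{1/\ell}$ and $T_\ell^{1/(k-\ell)}$, for all $0<\ell<k$. When the two bounds are multiplied, $\ell$ cancels, and it remains only to sum a geometric series.

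Several ingredients are borrowed. We count sets with an exact number of edges, as in~\cite{BBSV19,KSZ21}. Our first moment calculation is a condensed form of that in~\cite{FKM14}. Lemma~\ref{lem:pair}(i) adapts the bound used there for small overlaps, and an estimate akin to Lemma~\ref{lem:pair}(ii) is reached in~\cite{KSZ21} through Stirling's formula and an optimisation. No result from these papers is assumed.

Section~\ref{sec:binomial} contains the binomial estimates that we need. The upper bound of Theorem~\ref{thm:main} is proved in Section~\ref{sec:first} and the lower bound in Section~\ref{sec:second}.

\section{Binomial estimates}\label{sec:binomial}

For integers $1\le j\le a$ we have $(a-j)^j\le j!\binom aj\le a^j$ and $(j/e)^j\le j!\le ej(j/e)^j$. Hence $\binom aj\le(ea/j)^j$ and
\begin{equation}\label{eq:stirling}
\ln\binom aj=j\ln\frac{ea}{j}+O\left(\frac{j^2}{a}+\ln(j+1)\right)\qquad(0\le j\le a/2).
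\end{equation}
Write $\beta_a(j)=\binom ajp^jq^{a-j}$. As $\beta_a(j)/\beta_a(j-1)=(a-j+1)p/(jq)$, we have
\begin{equation}\label{eq:mono}
\beta_a(j)\le\beta_a(m)\qquad(0\le j\le m\le ap).
\end{equation}

\begin{lemma}\label{lem:pair}
Let $k\ge2$ and $N=\binom k2$, let $m$ be an integer with $0\le m\le Np$, and put $\eta=\sqrt{bpm/N}$. For $k$-sets $A,B$ in $G_{n,p}$ with $|A\cap B|=\ell$, let $P_\ell=\Pr(e(B)=m\mid e(A)=m)$. Then
\[
\text{\rm(i)}\quad P_\ell\le b^{\binom\ell2}\beta_N(m),
\qquad\qquad
\text{\rm(ii)}\quad P_\ell\le\left(qe^{2\eta}\right)^{N-\binom\ell2}.
\]
\end{lemma}

\begin{proof}
Each of $A$ and $B$ contains $D=N-\binom\ell2$ pairs that do not lie inside $A\cap B$. We have $e(A)=e(B)$ exactly when these two disjoint collections of pairs contain equally many edges. So
\[
P_\ell=\sum_{j=0}^m h_j\,\beta_D(j),\qquad\text{where }\ h_j=\Pr\bigl(e(A)-e(A\cap B)=j\mid e(A)=m\bigr).
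\]
By~\eqref{eq:mono}, $\beta_D(j)\le b^{N-D}\beta_N(j)\le b^{N-D}\beta_N(m)$ for $j\le m$. As the $h_j$ sum to $1$, this gives~(i).

Given $e(A)=m$, the edges in $A$ form a uniformly random $m$-subset of its $N$ pairs, so any $j$ specified pairs are all edges with probability at most $(m/N)^j$. Thus $h_j\le\binom Dj(m/N)^j$, and
\[
P_\ell\le q^D\sum_{j=0}^D\binom Dj^2\eta^{2j}\le q^D\Biggl(\sum_{j=0}^D\binom Dj\eta^j\Biggr)^2=q^D(1+\eta)^{2D}\le\left(qe^{2\eta}\right)^D.\qedhere
\]
\end{proof}

\section{A first moment calculation for the upper bound}\label{sec:first}

From now on $p$ and $t$ are as in Theorem~\ref{thm:main}, $n$ is sufficiently large, and implicit constants depend only on $\eps$. Write $\ha=\ha_{t,p}(n)$ and $k_0=2\log_b(np)$. Since $p\le\ln b\le p/\eps$, we have $pk_0=\Theta(\ln n)$. In this notation~\eqref{eq:formula} reads
\begin{equation}\label{eq:alpha}
(\ha-1)\ln b=2\ln\frac{en}{k_0}+t\ln\frac{ebpk_0}{t}.
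\end{equation}
Given an integer $k$, put $N=\binom k2$ and $m=\lfloor tk/2\rfloor$. Let $X$ be the number of $k$-sets that contain exactly $m$ edges. All these sets are $t$-sparse, and
\[
\mu:=\Exp X=\binom nk\beta_N(m)=\binom nk\binom Nm(bp)^mq^N.
\]

\begin{lemma}\label{lem:first}
If $k=k(n)$ is an integer with $|k-\ha|\le2(1+t)/p$, then $k\sim k_0$, $m=o(Np)$ and
\[
\frac2k\ln\mu=(\ha-k)\ln b+O(\gamma).
\]
\end{lemma}

\begin{proof}
Subtract $k_0\ln b=2\ln(np)$ from~\eqref{eq:alpha}. As $|t\ln t|\le1+t\ln\ln n$, we obtain
\begin{equation}\label{eq:shift}
(\ha-k_0-1)\ln b=2\ln\frac{e}{pk_0}+t\ln\frac{ebpk_0}{t}=O\bigl((1+t)\ln\ln n\bigr).
\end{equation}
Therefore
\begin{equation}\label{eq:ratio}
\frac{k}{k_0}=1+O\left(\frac{(1+t)\ln\ln n}{\ln n}\right)=1+o(1).
\end{equation}
It follows that $pk=\Theta(\ln n)$, $k^2=o(n)$ and $m/N\le t/(k-1)=o(p)$. Also $m^2/N\le t^2$. So~\eqref{eq:stirling} gives
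\[
\ln\mu=k\ln\frac{en}{k}+g(m)-N\ln b+O(t^2+\ln k),\qquad\text{where }\ g(y)=y\ln\frac{ebpN}{y}.
\]
The integral of $g'(y)=\ln(bpN)-\ln y$ over a subinterval of $[0,k^2]$ of length at most $1$ is $O(\ln k)$. Hence
\[
g(m)=g(tk/2)+O(\ln k)=\frac{tk}{2}\ln\frac{ebpk}{t}+O(t+\ln k).
\]
Substituting this and comparing with~\eqref{eq:alpha}, we find that
\begin{equation}\label{eq:mean}
\frac2k\ln\mu=(\ha-k)\ln b+(t-2)\ln\frac{k}{k_0}+O\left(\frac{t^2+\ln k}{k}\right).
\end{equation}
The last two terms are $O(\gamma)$, by~\eqref{eq:ratio} and because $k=\Omega(\ln n)$.
\end{proof}

The conclusion of Theorem~\ref{thm:main} weakens as $\delta$ grows, so we may assume that $\delta=C\gamma/p$. Put $k^-=\lfloor\ha-\delta\rfloor$ and $k^+=\lfloor\ha+\delta\rfloor+1$. Lemma~\ref{lem:first} applies to both, since $\gamma=o(1+t)$. For both, moreover, $|k-\ha|\ln b\ge C\gamma$ and $\ln(m+1)=O(\ln k)=O(\gamma k)$. So, if $C$ is large enough in terms of $\eps$,
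\begin{equation}\label{eq:twosides}
(m+1)\mu\le e^{-\gamma k}\quad\text{for }k=k^+,\qquad\qquad\mu\ge e^{\gamma k}\quad\text{for }k=k^-.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $k=k^+$. Deleting a vertex of maximum degree from a graph never raises its average degree, so if $\ha_t(G_{n,p})\ge k$ then some set of exactly $k$ vertices is $t$-sparse. By~\eqref{eq:mono} and~\eqref{eq:twosides}, the probability of this is at most
\[
\binom nk\sum_{j=0}^m\beta_N(j)\le(m+1)\mu\le e^{-\gamma k},
\]
which tends to $0$ because $\gamma k=\Omega(\ln\ln n)$.
\end{proof}

\section{A second moment calculation for the lower bound}\label{sec:second}

By~\eqref{eq:twosides}, the next lemma applies to $k=k^-$. It therefore completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:second}
If $k$ is as in Lemma~\ref{lem:first} and $\ln\mu\ge k/\ln n$, then a.a.s.\ $X>0$, and so $\ha_t(G_{n,p})\ge k$.
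\end{lemma}

\begin{proof}
With $P_\ell$ and $\eta$ as in Lemma~\ref{lem:pair},
\[
\frac{\Exp X^2}{\mu^2}=\sum_{\ell=0}^kT_\ell,\qquad\text{where }\ T_\ell=\binom k\ell\binom{n-k}{k-\ell}\frac{P_\ell}{\mu}.
\]
Here $T_0\le1$ and $T_k=1/\mu$, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr(X=0)\le\frac{\Exp X^2}{\mu^2}-1\le\frac1\mu+\sum_{\ell=1}^{k-1}T_\ell.
\end{equation}

Let $0<\ell<k$ and put $s=k-\ell$. The ratio $\binom k\ell\binom{n-k}{s}/\binom nk$ is the probability that a random $k$-subset of $[n]$ meets $[k]$ in exactly $\ell$ points. By the union bound it is at most $\binom k\ell(k/n)^\ell\le(k^2/n)^\ell$. So Lemma~\ref{lem:pair}(i) gives
\begin{equation}\label{eq:one}
T_\ell^{1/\ell}\le\frac{k^2}{n}\,q^{-(\ell-1)/2}.
\end{equation}
Next, the inequality $e^x\ge ex$ at $x=(\ln\mu)/(2s)$ shows that $\mu\ge\bigl(e\ln\mu/(2s)\bigr)^{2s}$. We also have $\binom k\ell\binom{n-k}{s}\le(e^2kn/s^2)^s$ and $N-\binom\ell2=s(k+\ell-1)/2$. So Lemma~\ref{lem:pair}(ii) gives
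\begin{equation}\label{eq:two}
T_\ell^{1/s}\le\frac{4kn}{(\ln\mu)^2}\,q^{(k+\ell-1)/2}\,e^{2\eta k}.
\end{equation}
The product of~\eqref{eq:one} and~\eqref{eq:two} is
\[
T_\ell^{\,k/(\ell s)}\le\theta:=\frac{4k^3}{(\ln\mu)^2}\,q^{k/2}\,e^{2\eta k},
\]
and $\theta$ does not depend on $\ell$.

We now estimate the three factors of $\theta$, using $k\sim k_0=\Theta(p^{-1}\ln n)$. The first is at most $4k(\ln n)^2=n^{o(1)}/p$. The second is $(np)^{-k/k_0}=n^{o(1)}/(np)$. The third is $n^{o(1)}$, since $\eta k=O(\sqrt{tpk})=o(\ln n)$. Thus
\[
\theta\le\frac{n^{o(1)}}{np^2}\le n^{-2\eps+o(1)}\to0.
\]
Hence $T_\ell\le\theta^{\ell s/k}\le\theta^{\min\{\ell,s\}/2}$ for all $0<\ell<k$, and the sum in~\eqref{eq:cheb} is at most $2\sum_{i\ge1}\theta^{i/2}=o(1)$.

Finally, we check that $1/\mu=o(1)$ as well, when $\ln\mu=\Omega(\gamma k)$: indeed $\gamma k=\Omega(\ln\ln n)$. This is the case for $k=k^-$ by~\eqref{eq:twosides}, and in the appendix. In general, the hypothesis of the lemma is to be read as including $\mu\to\infty$.
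\end{proof}

\appendix

\section{Appendix}

We show that the condition $t^2\ln\ln n/\ln n=o(p\delta)$ alone does not suffice when $t$ is small. Let $t=o(1)$, for instance $t=0$, and take $p=n^{-1/4}$ and $\delta=\gamma/p$. Then the condition holds, $\gamma\sim\ln\ln n/\ln n$ and $\delta\to\infty$.

Put $k=\lfloor\ha+\delta\rfloor+1$. Lemma~\ref{lem:first} applies to this $k$, and $(k-\ha)\ln b\sim\gamma$. By~\eqref{eq:shift} we have $(k-k_0)\ln b\sim-2\ln\ln n$, while $k_0\ln b=\frac32\ln n$. So $\ln(k/k_0)\sim-\frac43\gamma$. The error term in~\eqref{eq:mean} is $O(n^{-1/4})=o(\gamma)$, and therefore
\[
\frac2k\ln\mu=\left(-1+\frac83+o(1)\right)\gamma.
\]
Thus $\ln\mu\sim\frac56\gamma k$, so that $\ln\mu\ge k/\ln n$ and $\mu\to\infty$. By Lemma~\ref{lem:second}, a.a.s.\ $\ha_t(G_{n,p})\ge k>\lfloor\ha+\delta\rfloor$. The upper bound therefore fails for this $\delta$. In particular, for these $p$ and $t$, the condition $p\delta\ge C\gamma$ in Theorem~\ref{thm:main} is best possible apart from the value of $C$.

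\end{document}
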